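\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{rmk}[lemma]{Remark}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{coro}[lemma]{Corollary}
\newcommand{\QED}{\mbox{}\hfill\rule{5.6pt}{6pt}\medskip\par}
\newenvironment{Proof}{\noindent{\bfseries Proof. }}{\QED}
\newenvironment{ProofOf}[1]{\noindent{\bfseries Proof of #1. }}{\QED}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ds}{\displaystyle}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\dv}{\operatorname{div}}

\title{Many particles in a thermal vibrating medium:\\
a Hamiltonian derivation of the Vlasov--Poisson--Fokker--Planck system}
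\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ classical particles which interact only through a common vibrating medium, initially in thermal equilibrium. The dynamics is Hamiltonian. We let $N$ and the wave speed $1/\sqrt\epsilon$ go to infinity together, with $N\epsilon$ of order one. For transverse form factors of Yukawa type, we prove propagation of chaos towards the attractive Vlasov--Poisson--Fokker--Planck system in dimension three, on any finite time interval and without smallness assumption. One and the same field produces the Newtonian force, the friction and an independent noise for each particle. The Fokker--Planck term disappears when $N\epsilon\to\infty$.
\end{abstract}

{\small
\noindent{\bf Keywords.} Vibrating medium. Mean--field limit. Vlasov--Poisson--Fokker--Planck system.

\noindent{\bf Math.~Subject Classification.} 82C40, 82C31, 70F45, 35Q83, 35Q84.}

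\section{Introduction}

L.~Bruneau and S.~De Bi\`evre showed in \cite{BdB} that linear friction can result from a Hamiltonian dynamics. In their model each point $x$ of the physical space carries a membrane, parametrized by a transverse variable $y$. A moving particle excites the membranes, and the waves carry its energy away. We take $x\in\R^3$ and $y\in\R^3$, the transverse dimension for which the friction is linear at small velocities. For $N$ particles, with the mean--field normalization and the wave speed $1/\sqrt\epsilon$, the equations read
\begin{equation}\label{model}
\left\{\begin{array}{l}
\ddot q_j=-\nabla\Phi(t,q_j),\qquad
\Phi(t,x)=\ds\iint\sigma_{1,\epsilon}(x-z)\,\sigma_2(y)\,\Psi(t,z,y)\ud y\ud z,\\[.3cm]
(\epsilon\partial_{tt}^2-\Delta_y)\Psi(t,x,y)=-\sigma_2(y)\ \ds\frac1N\sum_{k=1}^N\sigma_{1,\epsilon}(x-q_k(t)).
\end{array}\right.
\end{equation}
They derive from the energy
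\[
\sum_{j=1}^N\Big(\frac{|\dot q_j|^2}2+\Phi(t,q_j)\Big)+\frac N2\iint\big(\epsilon|\partial_t\Psi|^2+|\nabla_y\Psi|^2\big)\ud y\ud x .
\]

The kinetic theory of this model starts with the work of S.~De Bi\`evre, T.~Goudon and A.~Vavasseur \cite{dBGV}. They construct the solutions of the Vlasov--Wave system, which is the limit of \eqref{model} as $N\to\infty$ with $\epsilon$ fixed \cite{GV}. Then they let $\epsilon\to0$, with $\sigma_{1,\epsilon}$ a mollification at scale $\sqrt\epsilon$ of a multiple of $|x|^{-2}$, and they obtain the attractive Vlasov--Poisson system.

The friction of an individual particle, for which the model was designed, is lost in these two limits. The Vlasov--Wave system retains collective damping effects \cite{GVi,Vav}, but the Fokker--Planck operator which drives the gas to equilibrium in \cite{AGV} is added to the equation. Brownian motion and thermalization are expected when the medium has a positive temperature, see \cite{dBLP} and the introduction of the recent paper \cite{GMOR}. One would thus like to know whether the Hamiltonian system \eqref{model} produces by itself a kinetic equation with friction and diffusion.
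\\

We prove that it does, in the scaling of \cite{dBGV}, provided the two limits are taken together. Let the medium be initially in its Gibbs state at inverse temperature $\beta$, and suppose that $1/(N\epsilon)\to\alpha$. Then the empirical measure of the particles converges, for all times, to the solution of
\begin{equation}\label{VPFP}
\left\{\begin{array}{l}
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=\alpha\,\dv_v\Big(A(v)\big(vf+\beta^{-1}\nabla_vf\big)\Big),\\[.2cm]
E=-\nabla\bar\Phi,\qquad\Delta\bar\Phi=\kappa\rho,\qquad\rho=\ds\int f\ud v .
\end{array}\right.
\end{equation}
The constant $\kappa$ is that of \cite{dBGV}. The matrix $A(v)$ is explicit and positive definite, and $-A(v)v$ is the reaction force of \cite{BdB} on a particle in uniform motion. The same matrix governs friction and diffusion, as the fluctuation--dissipation relation requires. Randomness enters only through the initial data. Although all the particles feel the same field, their trajectories become independent.

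The result needs a hypothesis on the transverse form factor. Its Fourier transform must be positive and behave like $|\eta|^{-2}$ at infinity, as for the Yukawa function $e^{-|y|}/|y|$. Such a $\sigma_2$ is square integrable and can be non negative and compactly supported but, unlike in \cite{BdB,dBGV}, it is not smooth at the origin.
\\

Let us compare with earlier work. Langevin equations have been derived from mechanical reservoirs for one particle \cite{FKM,DGL} and for a fixed number of particles \cite{KL}. Velocity diffusion in a prescribed random force, which does not react to the particle, is obtained in \cite{KP,PV}. The derivations of the Vlasov--Poisson--Fokker--Planck system start from particles which already carry independent Brownian motions: see \cite{HLP} with a cut--off, and \cite{BJS,FW,JW,Unif} without. For the Vlasov--Poisson system with a postulated pair force, we refer to \cite{LP,FP} and to the recent preprints \cite{Cou,New}. Particles driven by a prescribed common noise, white in time, are studied in \cite{CF,GL}. In \eqref{model} there is no pair force, no friction and no external noise, and the three must be extracted at once from a retarded interaction. To our knowledge, no system of the form \eqref{VPFP} had been derived from a Hamiltonian dynamics in which the particles share one reservoir.

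The main difficulty is to control close encounters. The Newtonian force is regularized only at the scale $N^{-1/2}$, far below the interparticle distance $N^{-1/3}$. The thermal force oscillates at the same small scale, so that a comparison with mean--field trajectories is not available. We show that the whole field generated by finitely many particles can be regarded as a fluctuation of the thermal field, at a cost which is bounded uniformly in $N$. After a change of probability these particles are passive tracers, and Liouville's theorem bounds their density in phase space. The idea of removing finitely many particles by a Girsanov transformation is due to Jabir, Talay and Toma\v sevi\'c \cite{JTT,Tom}, for first order systems with independent noises. Here the transformation acts on the medium, and the estimate comes from incompressibility instead of parabolic smoothing.
\\

In Section~\ref{s:prelim} we state the hypotheses, eliminate the field and factorize the memory kernel. Section~\ref{s:lim} shows that \eqref{VPFP} has a global solution, which is unique in a large class (Theorem~\ref{th:wp}). Section~\ref{s:as} contains the main result (Theorem~\ref{th:main}). It also identifies the threshold for the validity of the Vlasov--Poisson limit, and a regime which leads to the classical Fokker--Planck operator with constant coefficients.

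\section{Preliminary discussion}\label{s:prelim}

We write $\delta=\sqrt\epsilon\le1$, $\jp x=(1+|x|^2)^{1/2}$, $G(x)=1/(4\pi|x|)$, $v_j=\dot q_j$ and $Z_j=(q_j,v_j)$. The Dirac mass at the origin is denoted by $\mathsf d_0$. The first form factor is given by
\begin{equation}\tag{\textbf{H1}}\label{H1}
\left\{\begin{array}{l}
\sigma_{1,\epsilon}(x)=\delta^{-2}\sigma_1(x/\delta),\qquad\sigma_1=\chi\ast\ds\frac1{2\pi^2|\cdot|^2},\\[.2cm]
\chi\in C_c^\infty(\R^3)\text{ is radial and non negative, with }\int\chi=1 .
\end{array}\right.
\end{equation}
This is the choice of \cite{dBGV} without the truncation at large distances. The latter is not needed: since $\widehat{\sigma_1}(k)=\widehat\chi(k)/|k|$, the function $\sigma_1$ and all its derivatives lie in $L^2$. We set
\[
\Sigma=\sigma_1\ast\sigma_1=\chi\ast\chi\ast G,\qquad\Sigma_r(x)=r^{-1}\Sigma(x/r),
\]
so that $\sigma_{1,\epsilon}\ast\sigma_{1,\epsilon}=\Sigma_\delta$. By Newton's theorem,
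\begin{equation}\label{Sig}
\Sigma_r(x)=G(x)\ \text{ for }|x|\ge Cr,\qquad|\nabla^i\Sigma_r(x)|\le C_i(r+|x|)^{-1-i}.
\end{equation}
On the second form factor we assume
\begin{equation}\tag{\textbf{H2}}\label{H2}
\left\{\begin{array}{l}
\sigma_2\in L^1(\R^3)\text{ is radial, }\widehat{\sigma_2}>0,\text{ and }(1-\Delta)\sigma_2=c_0\mathsf d_0+w,\\
\text{with }c_0>0\text{ and }\jp y^\ell w\in L^1(\R^3)\text{ for every }\ell .
\end{array}\right.
\end{equation}
This holds for $e^{-|y|}/|y|$. It also holds for $\vartheta(y)e^{-|y|}/|y|$ whenever $\vartheta\in C_c^\infty$ is radial, non zero, and $\widehat\vartheta\ge0$. Note that \eqref{H2} implies $\sigma_2\in L^2$. We write $\widehat{\sigma_2}(\omega)$ for the value of $\widehat{\sigma_2}$ on the sphere of radius $|\omega|$. Finally, $0<\beta<\infty$ being fixed, the initial data satisfy
\begin{equation}\tag{\textbf{H3}}\label{H3}
\left\{\begin{array}{l}
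Z_1(0),\dots,Z_N(0),\ \Psi(0),\ \partial_t\Psi(0)\text{ are independent},\\
\text{each }Z_j(0)\text{ has the density }f_0,\text{ and }\jp{(x,v)}^\ell f_0\in L^\infty(\R^6)\text{ for every }\ell,\\
\Psi(0)\text{ and }\partial_t\Psi(0)\text{ are centered Gaussian fields}\\
\qquad\text{with covariance operators }(\beta N)^{-1}(-\Delta_y)^{-1}\text{ and }(\beta N\epsilon)^{-1}\mathrm{Id}.
\end{array}\right.
\end{equation}
The last condition describes the Gibbs measure of the free medium.
\\

The wave equation is solved by a Fourier transform in $y$, as in \cite[Section 2]{dBGV}. We split $\Psi$ into the free wave issued from the initial data and the retarded wave $\Psi^{\rm ret}$, which has zero initial data and finite energy. Let
\[
Q(t)=\int_{\R^3}\cos(t|\eta|)\frac{|\widehat{\sigma_2}(\eta)|^2}{|\eta|^2}\frac{\ud\eta}{(2\pi)^3},\qquad p=-Q',\qquad\kappa=Q(0).
\]
Then $\Phi=\Phi_0+\sum_{k=1}^N\Phi_k$, where
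\begin{equation}\label{Phik}
\Phi_k(t,x)=-\frac1N\int_0^{t/\delta}p(s)\,\Sigma_\delta\big(x-q_k(t-\delta s)\big)\ud s ,
\end{equation}
and where the potential $\Phi_0$ of the free wave is a centered Gaussian field with
\begin{equation}\label{cov}
\E\,\Phi_0(t,x)\Phi_0(t',x')=\frac1{\beta N}\,Q\Big(\frac{t-t'}\delta\Big)\,\Sigma_\delta(x-x').
\end{equation}
Hypothesis \eqref{H2} provides a common causal factor for the correlation $Q$ and the response $p$.

\begin{lemma}[Factorization of the kernels]\label{l:fact}
The function $Q$ lies in $W^{3,\infty}(\R)$. There exist a Lipschitz function $g$ on $\R$ and a finite signed measure $h$, both supported in $[0,\infty)$, such that
\[
Q(t)=\int_0^\infty g(s)g(s+t)\ud s,\qquad p(t)=(g\ast h)(t)\qquad\text{for }t\ge0 .
\]
Moreover $|Q|+|p|+|g|+|g'|\le C_\ell\jp t^{-\ell}$ for every $\ell$.
\end{lemma}

\begin{Proof}
Polar coordinates give $\widehat Q(\omega)=\widehat{\sigma_2}(\omega)^2/(2\pi)$. Let $\mathscr A$ be the convolution algebra of the measures $c\,\mathsf d_0+u(t)\ud t$ on $\R$ with $\jp t^\ell u\in L^1$ for every $\ell$. The image $\nu$ of $(1-\Delta)\sigma_2$ under $y\mapsto y_1$ belongs to $\mathscr A$. Its Fourier transform $(1+\omega^2)\widehat{\sigma_2}(\omega)$ is even and positive, and it tends to $c_0$ at infinity. We have
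\[
Q=\frac1{8\pi}\big((1+|t|)e^{-|t|}\big)\ast\nu\ast\nu ,
\]
so that $Q$ and its first three derivatives are bounded and rapidly decreasing.

For each $\ell$, the Banach algebra $\mathbb C\mathsf d_0\oplus L^1((1+|t|)^\ell\ud t)$ has the maximal ideal space $\R\cup\{\infty\}$, see \cite{GRS}. The holomorphic functional calculus thus gives $\nu=\exp\big((\log c_0)\mathsf d_0+u\big)$ in $\mathscr A$, with $u$ real and even. Put $\nu_\pm=\exp\big(\pm((\log c_0)\mathsf d_0+2u\mathbf 1_{t>0})\big)$. These two elements of $\mathscr A$ are supported in $[0,\infty)$, they are inverse to each other, and $|\widehat{\nu_+}|=\widehat\nu$. We set
\[
g=(2\pi)^{-1/2}\,(te^{-t}\mathbf 1_{t>0})\ast\nu_+,\qquad h=(2\pi)^{1/2}\,\nu_-\ast(1+\partial_t)^2(p\mathbf 1_{t>0}).
\]
Since $p(0)=0$, we have $h\in\mathscr A$. Finally $|\widehat g|^2=\widehat Q$ and $g\ast h=p\mathbf 1_{t>0}$.
\end{Proof}

The law of the trajectories depends on the initial field only through the law of $\Phi_0$. By \eqref{cov} and Lemma~\ref{l:fact} we may therefore assume that
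\begin{equation}\label{MA}
\Phi_0(t,x)=\frac1{\sqrt{\beta N\delta}}\int_{-\infty}^t\int_{\R^3}g\Big(\frac{t-u}\delta\Big)\,\sigma_{1,\epsilon}(x-z)\,W(\mathrm du,\mathrm dz),
\end{equation}
where $W$ is a white noise on $\R\times\R^3$, independent of the $Z_j(0)$. For $t\ge0$, let $\mathcal F_t$ be the completed $\sigma$-field generated by the $Z_j(0)$ and by $W$ on $(-\infty,t]\times\R^3$.

By Kolmogorov's criterion $\Phi_0$ is $C^1$ in $t$ and smooth in $x$. By stationarity, the thermal force $\xi=-\nabla\Phi_0$ satisfies $|\xi(t,x)|\le\Xi\jp x^{1/2}$ on $[0,T]\times\R^3$, where $\Xi$ has moments of all orders. The forces $-\nabla\Phi_k$ are bounded, and they are Lipschitz functions of $x$ and of the past trajectory. Hence, for fixed $N$ and $\epsilon$, Picard's iteration gives a unique global solution of \eqref{model}. It is adapted, the trajectories are exchangeable, and $\sup_{t\le T}|Z_j(t)|$ has moments of all orders.
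\\

The matrix in \eqref{VPFP} is defined by
\begin{equation}\label{defA}
A(v)=-\int_0^\infty Q(s)\,\nabla^2\Sigma(sv)\ud s=\frac1{4\pi}\int_{\R^3}\frac{k\otimes k}{|k|^2}\,|\widehat\chi(k)|^2\,\widehat{\sigma_2}(k\cdot v)^2\frac{\ud k}{(2\pi)^3}.
\end{equation}
The two expressions agree because $\int_0^\infty Q(s)\cos(\omega s)\ud s=\widehat Q(\omega)/2$.

\begin{lemma}[The friction matrix]\label{l:A}
We have
\begin{equation}\label{fric}
\int_0^\infty p(s)\nabla\Sigma(sv)\ud s=-A(v)v ,
\end{equation}
and $A(0)=\gamma_0\,\mathrm{Id}$ with $\gamma_0>0$. Furthermore,
\begin{equation}\label{propA}
\left\{\begin{array}{l}
A\text{ is smooth, symmetric and bounded, and }A(v)\ge c\jp v^{-3}\,\mathrm{Id}\text{ for some }c>0,\\
\text{all the derivatives of order}\ge1\text{ of }A(v)\text{ and of }A(v)v\text{ are bounded.}
\end{array}\right.
\end{equation}
\end{lemma}

\begin{Proof}
Formula \eqref{fric} is an integration by parts, since $\nabla\Sigma(0)=0$. The upper bounds follow by differentiating \eqref{fric} and the first integral in \eqref{defA}. For the lower bound, let $k_0\le1/2$ be so small that $|\widehat\chi|\ge1/2$ on $\{|k|\le2k_0\}$. We restrict the second integral to the cylinder $\{|k_\parallel|\le k_0/\jp v,\ |k_\perp|\le k_0\}$ with axis $v$. There the integrand is at least $c\,k\otimes k$, whose integral is at least $c\jp v^{-3}\,\mathrm{Id}$. The form of $A(0)$ follows from rotation invariance.
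\end{Proof}

\section{Existence and uniqueness for the limit equation}\label{s:lim}

Global smooth solutions of \eqref{VPFP} are constructed in \cite{Bou} when $A$ is constant. The matrix \eqref{defA} degenerates at large velocities, and we need uniqueness among the rough solutions provided by the particle system. In this section $A$ is any matrix field which satisfies \eqref{propA}. We fix $T<\infty$ and we set $\mathscr C=C([0,T];\R^6)$ and
\[
\mathcal L\varphi=\beta^{-1}\dv_v(A\nabla_v\varphi)-Av\cdot\nabla_v\varphi .
\]

\begin{defin}\label{def}
A probability measure $P$ on $\mathscr C$ is a solution of \eqref{VPFP} if
\begin{itemize}
\item[i)] its time marginals have densities $f(t)$, with $f(0)=f_0$, $f\in L^\infty(0,T;L^3(\R^6))$ and $|v|^2f\in L^1((0,T)\times\R^6)$;
\item[ii)] with $E=\kappa\nabla G\ast\rho$, for every $\varphi\in C_c^\infty(\R^6)$ the following process is a $P$-martingale:
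\[
\varphi(Z_t)-\int_0^t\big(v\cdot\nabla_x\varphi+E(u,\cdot)\cdot\nabla_v\varphi+\alpha\mathcal L\varphi\big)(Z_u)\ud u .
\]
\end{itemize}
\end{defin}

Optimizing $\rho\le CL^2\|f\|_{L^3_v}+L^{-2}\int|v|^2f\ud v$ in $L$ and using H\"older's inequality, we get $\|\rho\|_{L^{3/2}}^2\le C\|f\|_{L^3}\iint|v|^2f$. With the Hardy--Littlewood--Sobolev inequality, i) therefore implies
\begin{equation}\label{reg}
\rho\in L^2(0,T;L^{3/2}),\qquad E\in L^2(0,T;L^2\cap L^3),\qquad\rho E\in L^1((0,T)\times\R^3).
\end{equation}
Thus ii) makes sense, and $f$ solves \eqref{VPFP} in the sense of distributions.

\begin{theo}\label{th:wp}
Let $f_0$ be as in \eqref{H3}.
\begin{itemize}
\item[a)] If $\alpha>0$, then \eqref{VPFP} has exactly one solution. It satisfies $|E|+\jp v^7f\le C$ on $[0,T]\times\R^6$, where $C$ depends on $A$ only through the upper bounds in \eqref{propA}.
\item[b)] If $\alpha=0$ and $f_0\in C_c^1$, then \eqref{VPFP} has exactly one solution. Its marginals form the classical solution of the Vlasov--Poisson system.
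\end{itemize}
\end{theo}

\begin{Proof}
{\it Step 1. A regularized problem.}
Put $S=(2\alpha A/\beta)^{1/2}$ and $b=\alpha(\beta^{-1}\dv A-Av)$. Both are Lipschitz, see \cite[Theorem 5.2.3]{SV} for $S$, and $S$ is bounded. For $r>0$ the McKean--Vlasov equation
\[
\mathrm dX=V\mathrm dt,\qquad\mathrm dV=\big(E^r(t,X)+b(V)\big)\mathrm dt+S(V)\mathrm dB,\qquad E^r=\kappa\nabla\Sigma_r\ast\rho,
\]
where $\rho(t)$ is the law of $X_t$, has Lipschitz coefficients. It has a unique solution with initial law $f_0$. The constants below do not depend on $r$.

Since $\dv(Av)$ is bounded, the maximum principle shows that the density $f$ of $(X,V)$ is bounded by $C$. (One can justify it by freezing $E^r$ and adding a vanishing viscosity.) We recall the interpolation inequality
\begin{equation}\label{interp}
\|\rho\|_{L^{(m+3)/3}}\le C_m\|f\|_{L^\infty}^{m/(m+3)}\big(\E|V|^m\big)^{3/(m+3)} .
\end{equation}
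It\^o's formula gives
\[
\frac{\ud}{\ud t}\Big(\E|V|^2-\kappa\int\rho\ \Sigma_r\ast\rho\Big)\le C(1+\E|V|^2),
\]
and $\int\rho\ \Sigma_r\ast\rho\le C\|\rho\|_{L^{6/5}}^2\le C\|\rho\|_{L^{5/3}}^{5/6}\le C(\E|V|^2)^{1/2}$. Hence $\E|V_t|^2+\|\rho(t)\|_{L^{5/3}}\le C$.
\medskip

\noindent{\it Step 2. Bound on the force, and existence.}
We adapt the decomposition of Pfaffelmoser and Schaeffer \cite{Pf,Sch}; see \cite{Pal} for its use with moments. Let $R=1+\|\sup_{t\le T}|V_t|\|_{L^{177}(\PP)}$, which is finite for $r>0$. By \eqref{interp}, $\|\rho\|_{L^{60}}\le CR^3$. H\"older's inequality gives, for every $\ell>0$,
\begin{equation}\label{nearfar}
\int_{|x-x'|\le\ell}\frac{\rho(t,x')}{|x-x'|^2}\ud x'\le CR^3\ell^{19/20},\qquad
\int_{|x-x'|>\ell}\frac{\rho(t,x')}{|x-x'|^2}\ud x'\le C\ell^{-4/5}.
\end{equation}
With $\ell=R^{-12/7}$ we find $|E^r|\le CR^{48/35}$.

Set $L=R^{7/10}$. We call a trajectory \emph{calm} if $|\int_0^tS(V)\mathrm dB|\le L$ and $|V_t|\le L^2$ for all $t\le T$. The probability of not being calm is at most
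\[
Ce^{-cL^2}+(R/L^2)^{177}\le C(R^{-2/5})^{177}.
\]
On a calm trajectory the drift of $V$ is bounded by $CL^2$. We can thus cut $[0,T]$ into at most $CL$ intervals $I$, on each of which the velocity of any calm trajectory oscillates by at most $3L$.

Fix a calm trajectory $(X,V)$. We have $|E^r(t,X_t)|\le C\,\E'|X_t-X'_t|^{-2}$, where $\E'$ is the expectation over an independent copy $(X',V')$. We now take $\ell=R^{-7/3}$ and split this expectation into four parts.
\begin{itemize}
\item The part where $|V'_t|\le7L$ or $|V'_t-V_t|\le7L$ has a spatial density bounded by $CL^3$ in $L^\infty$ and by $C$ in $L^{5/3}$. It contributes at most $C\inf_{s>0}(L^3s+s^{-4/5})\le CL^{4/3}=CR^{14/15}$.
\item The part where $|X_t-X'_t|\le\ell$ contributes at most $CR^{47/60}$, by \eqref{nearfar}.
\item The part where $|X_t-X'_t|>\ell$ and $(X',V')$ is not calm contributes at most $C\ell^{-2}R^{-70}\le C$.
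\item We integrate the remaining part over an interval $I$. If a trajectory $(X',V')$ contributes at some time of $I$, then $|V'|\ge4L$ on $I$, and there is a unit vector $e$ such that $e\cdot(V'-V)\ge L$ on $I$. The first property has probability at most $CL^{-2}$. The second gives $\int_I\min(\ell^{-2},|X-X'|^{-2})\ud t\le4/(\ell L)$. The sum over the intervals is at most $C/(\ell L^2)=CR^{14/15}$.
\end{itemize}
Thus $\int_0^T|E^r(t,X_t)|\ud t\le CR^{14/15}$ on calm trajectories. On the others we use $|E^r|\le CR^{48/35}$. Gr\"onwall's lemma for $V$ yields
\[
R\le C\big(1+R^{14/15}+R^{48/35-2/5}\big)\le CR^{34/35}.
\]
Hence $R\le C$ and $|E^r|\le C$. Then $Ce^{Ct}\jp v^{-7}$ is a supersolution of the equation for $f$, so that $f\le C\jp v^{-7}$.

As $r\to0$ the laws of $(X,V)$ are tight. Along a convergent subsequence $\rho(t)$ converges weakly and stays bounded in $L^1\cap L^\infty$. By \eqref{Sig}, $E^r(t)$ then converges locally uniformly to the field of the limit density. We can pass to the limit in the martingale problem, and we get a solution $\bar P$ with the bounds stated in a).
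\medskip

\noindent{\it Step 3. Uniqueness for $\alpha>0$.}
We use relative entropy on the path space, in the spirit of \cite{Lac}. Let $P$ be any solution; bars refer to $\bar P$. By \eqref{reg} and H\"older's inequality, $(f+\bar f)|E|^2\mathbf 1_{|v|\le L}$ is integrable for every $L$. As the paths are continuous, the increasing process
\[
\int_0^t\big(|S(V)^{-1}E(u,X)|^2+|S(V)^{-1}\bar E(u,X)|^2\big)\ud u
\]
is finite almost surely under $P$ and under $\bar P$. We stop when it reaches the level $n$. Up to that time, Girsanov's theorem transforms both $P$ and $\bar P$ into the law of the diffusion without force field, which is unique since $S$ and $b$ are Lipschitz. This determines the densities of the two stopped laws, and hence their relative entropy. We let $n\to\infty$ and use lower semicontinuity. The entropy $H(t)$ of $\bar P$ relative to $P$, on the paths up to time $t$, satisfies
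\[
H(t)\le\frac12\int_0^t\iint|S^{-1}(E-\bar E)|^2\bar f\ud v\ud x\ud u\le C\int_0^t\|E-\bar E\|_{L^2}^2\ud u<\infty ,
\]
because $|S^{-1}|^2\bar f\le C\jp v^{-4}$. The squared Hellinger distance is bounded by the relative entropy, so that
\[
\|E-\bar E\|_{L^2}^2\le C\|\rho-\bar\rho\|_{L^{6/5}}^2\le C\|\sqrt\rho+\sqrt{\bar\rho}\|_{L^3}^2\|\sqrt\rho-\sqrt{\bar\rho}\|_{L^2}^2\le C\big(1+\|\rho\|_{L^{3/2}}\big)H .
\]
By \eqref{reg} and Gr\"onwall's lemma, $H=0$ and $P=\bar P$.
\medskip

\noindent{\it Step 4. The case $\alpha=0$.}
By \cite{Pf,Sch} there is a solution $\bar f\in C^1$, compactly supported on $[0,T]$, with a Lipschitz field $\bar E$. Its characteristics define a solution $\bar P$. We compare it with any solution $P$ by an $L^1$ estimate, as in \cite{LS}. The difference $F=f-\bar f\in L^\infty(0,T;L^1\cap L^3)$ solves
\[
\partial_tF+v\cdot\nabla_xF+E\cdot\nabla_vF=(\bar E-E)\cdot\nabla_v\bar f,\qquad F(0)=0 .
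\]
By \eqref{reg} and elliptic regularity, the divergence free field $(v,E)$ lies in $L^1(0,T;W^{1,3/2}_{\rm loc})$. The exponents $3/2$ and $3$ are conjugate, so the regularization theorem of DiPerna and Lions \cite[Theorem II.1]{DPL} allows us to write the equation for $|F|$. We can integrate it over $\R^6$, since $(|v|+|E|)|F|$ is integrable. For some ball $B$ we get
\[
\|F(t)\|_{L^1}\le C\int_0^t\|E-\bar E\|_{L^1(B)}\ud u\le C\int_0^t\|F(u)\|_{L^1}\ud u .
\]
Hence $f=\bar f$ and $E=\bar E$. The martingales of Definition~\ref{def} have zero quadratic variation, so $P$ is carried by the characteristics of $\bar E$, and $P=\bar P$.
\end{Proof}

\section{Mean--field and large wave speed asymptotics}\label{s:as}

From now on $\epsilon=\epsilon_N$ depends on $N$, and we assume
\begin{equation}\tag{\textbf{H4}}\label{H4}
\epsilon_N\to0,\qquad\alpha_N:=\frac1{N\epsilon_N}\to\alpha\in[0,\infty).
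\end{equation}

\subsection{Orders of magnitude}

The following formal discussion explains \eqref{H4}; it is not used in the proofs. Three forces act on a particle.
\begin{itemize}
\item The other particles act through \eqref{Phik}, with a delay of order $\delta$. Since $\int_0^\infty p=\kappa$, their total force is close to $\kappa\nabla G\ast\rho$.
\item The particle acts on itself. This force carries the factor $1/N$, but it involves $\nabla\Sigma_\delta$ at distances of order $\delta$, where its size is $\delta^{-2}$. It is of order $\alpha_N$.
\item By \eqref{cov}, the thermal force has a variance of order $\alpha_N/(\beta\delta)$ and a correlation time $\delta$. It causes a velocity diffusion of order $\alpha_N/\beta$. Its correlation length is also $\delta$, so that distinct particles should see independent noises.
\end{itemize}
The three effects are comparable when $N\epsilon$ is of order one. Letting $N\to\infty$ first corresponds to $\alpha=0$.

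\subsection{Statements of the results}

Let $\mu_N$ be the empirical measure of the trajectories $Z_1,\dots,Z_N$. It is a random probability measure on $\mathscr C$.

\begin{theo}\label{th:main}
Assume \eqref{H1}--\eqref{H4}. If $\alpha=0$, assume also $f_0\in C_c^1$. Let $0<T<\infty$ and let $P$, with marginals $f(t)$, be the solution of \eqref{VPFP} with $A$ given by \eqref{defA}. Then, as $N\to\infty$:
\begin{itemize}
\item[i)] $\mu_N$ converges to $P$ in probability, for the weak topology;
\item[ii)] for every $n$, the law of $(Z_1,\dots,Z_n)$ converges weakly to $P^{\otimes n}$;
\item[iii)] for every $n$, $t\le T$ and $1<m<\infty$, the density of $(Z_1(t),\dots,Z_n(t))$ converges to $f(t)^{\otimes n}$ weakly in $L^m(\R^{6n})$.
\end{itemize}
\end{theo}

\begin{coro}\label{c:thr}
Assume \eqref{H1}--\eqref{H3}, $f_0\in C_c^1$, $\epsilon_N\to0$ and $\inf_NN\epsilon_N>0$. The time marginals of $\mu_N$ converge on $[0,T]$ to the solution of the Vlasov--Poisson system if and only if $N\epsilon_N\to\infty$.
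\end{coro}

\begin{coro}\label{c:cst}
Assume \eqref{H1}--\eqref{H3} and fix $T$. There is a sequence $\lambda_N\to\infty$ with the following property. If $\epsilon_N=1/(N\lambda_N)$ and $\sigma_2(y)$ is replaced by $\lambda_N^{5/2}\sigma_2(\lambda_Ny)$, then $\mu_N$ converges in probability to the solution of
\[
\partial_tf+v\cdot\nabla_xf-\nabla\bar\Phi\cdot\nabla_vf=\gamma_0\dv_v\big(vf+\beta^{-1}\nabla_vf\big),\qquad\Delta\bar\Phi=\kappa\rho .
\]
\end{coro}

\begin{rmk}
The proof gives no rate of convergence. It uses $\beta<\infty$ and the identity $p=g\ast h$ in an essential way. The latter requires a lower bound on $\widehat{\sigma_2}$, which excludes smooth form factors. A non degeneracy condition of the same nature appears in the ergodic theory of classical heat baths \cite{JP}.
\end{rmk}

In the proofs $N\ge3$, the constants do not depend on $N$, and $\|\cdot\|_m$ is the norm of $L^m(\PP)$. The estimates are first expressed in terms of the finite quantity
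\[
M=1+\sup_{t\le T}\|\mathcal E(t)\|_{5/4},\qquad\mathcal E(t)=\frac1N\sum_{j=1}^N|v_j(t)|^2 ,
\]
which is then shown to be bounded. Exchangeability gives $\E|v_1(t)|^2\le M$ and $\E|Z_1(t)|^2\le CM$.

\subsection{Passive particles and close encounters}

\begin{lemma}[Making $n$ particles passive]\label{l:pass}
Let $n<N$. There exist a probability $\wt\PP$ on $\mathcal F_T$ and a $\sigma$-field $\mathcal G\subset\mathcal F_T$ with the following properties.
\begin{itemize}
\item[i)] For $m>1$ and any $\mathcal F_T$-measurable $X\ge0$,
\[
\E X\le C_{n,m}(\wt\E X^m)^{1/m},\qquad\wt\E X\le C_{n,m}(\E X^m)^{1/m}.
\]
\item[ii)] Under $\wt\PP$ and conditionally on $\mathcal G$, the trajectories $Z_1,\dots,Z_n$ are independent, and each $Z_j(t)$, $j\le n$, $t\le T$, has a density bounded by $\|f_0\|_{L^\infty}$.
\item[iii)] Under $\wt\PP$ there is a $\mathcal G$-measurable white noise $\wt W=W+\theta\ud u\ud z$ on $(-\infty,T]\times\R^3$, where $\theta$ vanishes for $u<0$ and $\|\theta\|_{L^2((0,T)\times\R^3)}\le Cn$ almost surely.
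\end{itemize}
\end{lemma}

\begin{Proof}
For $0\le u\le T$ we set $\theta=\sum_{k\le n}\theta_k$, where
\begin{equation}\label{theta}
\theta_k(u,z)=-\sqrt{\frac\beta{N\delta}}\int_{[0,u/\delta]}\sigma_{1,\epsilon}\big(z-q_k(u-\delta s)\big)\,h(\mathrm ds).
\end{equation}
This process is adapted. Since $\|\sigma_{1,\epsilon}\|_{L^2}^2=\Sigma(0)/\delta$, it obeys the deterministic bound
\begin{equation}\label{cost}
\|\theta_k(u)\|_{L^2}^2\le\beta\,\alpha_N\,\Sigma(0)\,\big(|h|(\R)\big)^2\le C .
\end{equation}
Let $\wt\PP$ have the density $\exp\big(-\int\theta\ud W-\frac12\int_0^T\|\theta\|_{L^2}^2\ud u\big)$ with respect to $\PP$. The two probabilities coincide on $\mathcal F_0$. By Girsanov's theorem, $(\wt W,Z_1(0),\dots,Z_N(0))$ has the same law under $\wt\PP$ as $(W,Z_1(0),\dots,Z_N(0))$ under $\PP$. By \eqref{cost}, the positive and negative moments of the density are bounded uniformly in $N$, and H\"older's inequality gives i). Let $\mathcal G$ be generated by $\wt W$ and $Z_{n+1}(0),\dots,Z_N(0)$. Then iii) holds.

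Since $g\ast h=p$ on $[0,\infty)$, formulas \eqref{Phik} and \eqref{theta} give
\[
\frac1{\sqrt{\beta N\delta}}\int_0^t\int_{\R^3}g\Big(\frac{t-u}\delta\Big)\sigma_{1,\epsilon}(x-z)\,\theta_k(u,z)\ud z\ud u=\Phi_k(t,x).
\]
Let $\wt\Phi_0$ be defined by \eqref{MA} with $\wt W$ in place of $W$. The total potential is then
\[
\Phi=\wt\Phi_0+\sum_{k>n}\Phi_k .
\]
So the particles $n+1,\dots,N$ solve a closed system, driven by $\wt\Phi_0$. By uniqueness their trajectories are $\mathcal G$-measurable, and so is $\Phi$. For $j\le n$, $Z_j(t)$ is the image of $Z_j(0)$ by the flow of $(v,-\nabla\Phi)$. This flow is $\mathcal G$-measurable and preserves the Lebesgue measure. Under $\wt\PP$, the data $Z_1(0),\dots,Z_n(0)$ have the law $f_0^{\otimes n}$ and are independent of $\mathcal G$. This proves ii).
\end{Proof}

\begin{lemma}[Close encounters]\label{l:pair}
For $t,t'\in[0,T]$ let $d=q_1(t)-q_2(t')$. For every $r>0$,
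\begin{equation}\label{pair}
\PP(|d|\le r)\le C\big(r\sqrt M\big)^{21/10}.
\end{equation}
\end{lemma}

\begin{Proof}
We may assume $\varrho:=r\sqrt M\le1$. Let $w_i=2^i\sqrt M$, let $I$ be the smallest integer such that $2^I\ge\varrho^{-6/7}$, and let $s=\min(|v_1(t)|,|v_2(t')|)$.

The proportion of particles with speed larger than $w$ at time $t$ is at most $\min(1,\mathcal E(t)/w^2)\le(\mathcal E(t)/w^2)^{5/8}$. By exchangeability and the Cauchy--Schwarz inequality,
\[
\PP(s>w_I)\le2\,w_I^{-5/2}\,\E\big[(\mathcal E(t)\mathcal E(t'))^{5/8}\big]\le2\cdot2^{-5I/2}\le2\varrho^{15/7}.
\]
For the complementary event we use Lemma~\ref{l:pass} with $n=2$. We condition on $\mathcal G$ and on one of the two trajectories. The conditional $\wt\PP$-probability that $|d|\le r$ and that the other speed is at most $w_i$ is bounded by $C(rw_i)^3=C(2^i\varrho)^3$. If $w_{i-1}<s\le w_i$, one of the two speeds is at most $w_i$ and the other exceeds $w_{i-1}$. By Chebyshev's inequality and Lemma~\ref{l:pass}-i), the latter event has $\wt\PP$-probability at most $C2^{-2i/m}$. Hence
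\[
\wt\PP(|d|\le r,\ s\le w_I)\le C\sum_{i=0}^I(2^i\varrho)^3\,2^{-2i/m}\le C\varrho^{\,3-\frac67(3-\frac2m)}.
\]
The $\PP$-probability of this event is bounded, up to a constant, by the power $1/m$ of this quantity. As $m\to1$ the resulting exponent tends to $15/7$, which is larger than $21/10$.
\end{Proof}

The exponent in \eqref{pair} exceeds $2$, so the Newtonian force is uniformly integrable once $M$ is bounded. Let us write
\[
\dot v_j=\xi(t,q_j)+F_j,\qquad F_j=F_j^{\rm self}+F_j^{\rm int},\qquad F_j^{\rm self}=-\nabla\Phi_j(t,q_j),\qquad F_j^{\rm int}=-\sum_{k\ne j}\nabla\Phi_k(t,q_j).
\]
We have $|F_j^{\rm self}|\le C\alpha_N$. Integrating \eqref{pair} gives $\E|d|^{-a}\le C_aM^{a/2}$ for $0<a<21/10$, as well as $\E(\delta+|d|)^{-8/3}\le CM^{21/20}\delta^{21/10-8/3}$. With \eqref{Sig}, \eqref{Phik} and Minkowski's inequality, we obtain
\begin{equation}\label{force}
\|\Sigma_\delta(d)\|_{5/4}\le CM^{1/2},\qquad\|F_1(t)\|_{41/40}\le CM,\qquad\|F_1(t)\|_{4/3}\le CM^{4/5}\delta^{-17/40}.
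\end{equation}

\subsection{The thermal force and the energy estimate}

Let $\gamma$ be $g$ or $g'$, and let $\zeta$ be $\sigma_1$ or one of its partial derivatives. For $s\ge0$ we introduce the Gaussian field
\[
Y^s_{\gamma,\zeta}(t,x)=\frac1{\delta^2}\int_{-\infty}^t\int_{\R^3}\gamma\Big(s+\frac{t-u}\delta\Big)\,\zeta\Big(\frac{x-z}\delta\Big)\,W(\mathrm du,\mathrm dz).
\]
Its standard deviation $\varsigma=\|\gamma\|_{L^2(s,\infty)}\|\zeta\|_{L^2}$ does not depend on $\delta$ and decreases rapidly with $s$. We have
\begin{equation}\label{rules}
\E\big[Y^s_{\gamma,\zeta}(t+\delta s',x)\,\big|\,\mathcal F_t\big]=Y^{s+s'}_{\gamma,\zeta}(t,x),\qquad\nabla_xY^s_{\gamma,\zeta}=\delta^{-1}Y^s_{\gamma,\nabla\zeta}.
\end{equation}
With $c_N=(\alpha_N/\beta)^{1/2}$, and since $g(0)=0$,
\begin{equation}\label{sizes}
\Phi_0=c_N\delta^{1/2}Y^0_{g,\sigma_1},\qquad\partial_t\Phi_0=c_N\delta^{-1/2}Y^0_{g',\sigma_1},\qquad\xi=-c_N\delta^{-1/2}Y^0_{g,\nabla\sigma_1}.
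\end{equation}

\begin{lemma}[Fields along a trajectory]\label{l:field}
For all finite $m$ and $\ell$, uniformly in $0\le t\le T$, $s\ge0$ and $\tau\in\R$,
\[
\big\|Y^s_{\gamma,\zeta}\big(t,q_1(t)+\tau v_1(t)\big)\big\|_m\le C\jp s^{-\ell}M^{1/10}.
\]
\end{lemma}

\begin{Proof}
We use Lemma~\ref{l:pass} with $n=1$. Let $Y(x,v)=Y^s_{\gamma,\zeta}(t,x+\tau v)$, and let $\wt Y$ be the same field built from $\wt W$. By iii), $|Y-\wt Y|\le C\varsigma$ everywhere. The field $\wt Y$ is $\mathcal G$-measurable and Gaussian under $\wt\PP$, so that ii) gives
\[
\wt\PP\big(|\wt Y(Z_1(t))|>\lambda\varsigma,\ |Z_1(t)|\le L\big)\le\|f_0\|_{L^\infty}\int_{|z|\le L}\wt\PP\big(|\wt Y(z)|>\lambda\varsigma\big)\ud z\le CL^6e^{-\lambda^2/2}.
\]
We return to $\PP$ by i) with exponent $2$, we add $\PP(|Z_1(t)|>L)\le CM/L^2$, and we choose $L=e^{\lambda^2/16}$. This gives $\PP\big(|Y(Z_1(t))|>(\lambda+C)\varsigma\big)\le CMe^{-\lambda^2/16}$. Hence $\|Y(Z_1(t))\|_m\le C\varsigma\sqrt{\log(1+M)}$.
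\end{Proof}

Oscillating terms are handled by correctors, following the perturbed test function method \cite{Kus}. We need two kinds of centered fields:
\begin{align}
\Theta(t,x,v)&=a(x,v)\,Y^0_{\gamma,\zeta}(t,x),\label{typeI}\\
\Theta(t,x,v)&=\int_0^\infty a_s(x,v)\,\big[\!\big[Y^0_{g,\zeta}(t,x)\,Y^s_{g,\zeta'}(t,x+\delta sv)\big]\!\big]\ud s .\label{typeII}
\end{align}
Here $[\![X]\!]=X-\E X$, the expectation being computed for fixed $(x,v)$. The amplitudes are deterministic and smooth, with $|\nabla^ia|\le C_i$ and $|\nabla^ia_s|\le C_i\jp s^{i+1}$ for all $i\ge0$. The corrector of $\Theta$ is
\[
R(t,x,v)=\int_0^\infty\E\big[\Theta(t+u,x+uv,v)\,\big|\,\mathcal F_t\big]\ud u .
\]

\begin{lemma}[Integration along the free flow]\label{l:corr}
For each $j$ there is a continuous $(\mathcal F_t)$-martingale $\mathcal M_j$, vanishing at $t=0$, such that
\begin{equation}\label{ibp}
\int_0^t\Theta(u,Z_j)\ud u=R(0,Z_j(0))-R(t,Z_j(t))+\int_0^t\nabla_vR(u,Z_j)\cdot\dot v_j\ud u+\mathcal M_j(t).
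\end{equation}
For $m<\infty$ and $t\le T$, with $R$ and $\nabla_vR$ evaluated at $(t,Z_j(t))$, we have:
\begin{itemize}
\item[a)] in the case \eqref{typeI}, $\|R\|_m+\|\nabla_vR\|_m\le C\delta M^{1/10}$ and $\frac{\mathrm d}{\mathrm dt}\langle\mathcal M_j\rangle\le C\delta$;
\item[b)] in the case \eqref{typeII}, $\|R\|_m+\|\nabla_vR\|_m+\|\frac{\mathrm d}{\mathrm dt}\langle\mathcal M_j\rangle\|_m\le C\delta M^{1/5}$.
\end{itemize}
\end{lemma}

\begin{Proof}
By \eqref{rules}, the corrector of \eqref{typeI} is
\begin{equation}\label{R1}
R=\delta\int_0^\infty a(x+\delta sv,v)\,Y^s_{\gamma,\zeta}(t,x+\delta sv)\ud s .
\end{equation}
In the case \eqref{typeII}, the noise after time $t$ adds to the conditional expectation a deterministic term, which the centering removes. Thus
\[
R=\delta\int_0^\infty\!\!\int_0^\infty a_s(x+\delta s'v,v)\,\big[\!\big[Y^{s'}_{g,\zeta}(t,x+\delta s'v)\,Y^{s+s'}_{g,\zeta'}(t,x+\delta(s+s')v)\big]\!\big]\ud s\ud s'.
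\]
When a field $Y$ is differentiated with respect to $v$, the factor $\delta$ in its argument cancels the factor $\delta^{-1}$ in \eqref{rules}. Only powers of $s$ and $s'$ are lost. The bounds on $R$ and $\nabla_vR$ follow from Lemma~\ref{l:field} and from the inequalities of H\"older and Minkowski.

For fixed $(x',v)$, the process
\[
R(t,x'+tv,v)+\int_0^t\Theta(u,x'+uv,v)\ud u=\int_0^\infty\E\big[\Theta(u,x'+uv,v)\,\big|\,\mathcal F_t\big]\ud u
\]
is a martingale. It is smooth in $(x',v)$, because its derivatives are integrals of the same form. We substitute the adapted $C^1$ processes $x'=q_j(t)-tv_j(t)$ and $v=v_j(t)$, and we apply the It\^o--Wentzell formula \cite[Theorem 3.3.1]{Kun}. Since $\dot x'=-t\dot v_j$, the terms containing $\nabla_xR$ cancel, and we get \eqref{ibp}.

In the case \eqref{typeI}, the stochastic Fubini theorem gives
\begin{equation}\label{mart}
\mathrm d\mathcal M_j=\frac1\delta\int_{\R^3}\Big(\int_0^\infty a(q_j+\delta sv_j,v_j)\,\gamma(s)\,\zeta\Big(\frac{q_j-z}\delta+sv_j\Big)\ud s\Big)W(\mathrm dt,\mathrm dz).
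\end{equation}
The norm of the integrand in $L^2(\mathrm dz)$ is at most $C\delta^{1/2}$. In the case \eqref{typeII}, the conditional expectation is an integral of products of two Gaussian martingales, minus their covariance. By the product rule, the norm of the integrand of $\mathcal M_j$ is at most
\[
C\delta^{1/2}\int_0^\infty\!\!\int_0^\infty\jp s\Big(|g(s+s')|\,|Y^{s'}_{g,\zeta}|+|g(s')|\,|Y^{s+s'}_{g,\zeta'}|\Big)\ud s\ud s',
\]
with the same arguments as in $R$. We conclude by Lemma~\ref{l:field}.
\end{Proof}

The medium has infinite energy, so the conservation of energy does not bound $M$ directly. We apply it to the retarded wave only.

\begin{lemma}[Uniform bound on the kinetic energy]\label{l:en}
We have $M\le C$.
\end{lemma}

\begin{Proof}
Let $U(t,x)=\frac1N\sum_k\sigma_{1,\epsilon}(x-q_k(t))$. The energy identity for $\Psi^{\rm ret}$ and the equations of motion give
\[
\frac{\ud}{\ud t}\left\{\frac{\mathcal E}2+\iint\Big(U\sigma_2\Psi^{\rm ret}+\frac\epsilon2|\partial_t\Psi^{\rm ret}|^2+\frac12|\nabla_y\Psi^{\rm ret}|^2\Big)\ud y\ud x\right\}=\frac1N\sum_jv_j\cdot\xi(t,q_j).
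\]
Since $\kappa=\|\sigma_2\|_{\dot H^{-1}}^2$, the double integral is at least $-\frac\kappa2\|U\|_{L^2}^2$. Therefore
\[
\mathcal E(t)\le\mathcal E(0)+\frac\kappa{N^2}\sum_{j,k}\Sigma_\delta\big(q_j(t)-q_k(t)\big)+\frac2N\sum_j\int_0^tv_j\cdot\xi(u,q_j)\ud u .
\]
The terms $j=k$ contribute $\kappa\Sigma(0)\alpha_N\delta\le C$. By \eqref{force}, the other pairs contribute at most $CM^{1/2}$ in $L^{5/4}(\PP)$. The work of the thermal force is
\[
\int_0^tv_j\cdot\xi(u,q_j)\ud u=\Phi_0(0,q_j(0))-\Phi_0(t,q_j(t))+\int_0^t\partial_t\Phi_0(u,q_j)\ud u .
\]
By \eqref{sizes} and Lemma~\ref{l:field}, the first two terms have norm at most $CM^{1/10}$. To the last one we apply Lemma~\ref{l:corr}-a), multiplied by $c_N\delta^{-1/2}$. The martingale is bounded in $L^2(\PP)$, the boundary terms have norm at most $CM^{1/10}$, and
\[
\|\nabla_vR\cdot\dot v_j\|_{5/4}\le\|\nabla_vR\|_{20}\,\|\xi+F_j\|_{4/3}\le C\delta^{1/2}M^{1/10}\big(\delta^{-1/2}M^{1/10}+\delta^{-17/40}M^{4/5}\big)\le CM^{9/10}.
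\]
We arrive at $M\le CM^{9/10}$. As $M$ is finite, the lemma follows.
\end{Proof}

\subsection{Convergence to the Vlasov--Poisson--Fokker--Planck system}

\begin{ProofOf}{Theorem \ref{th:main}}
We follow the martingale approach to propagation of chaos \cite{Sz}. By Lemma~\ref{l:en} we drop $M$ from all the estimates. In particular,
\begin{equation}\label{unif}
\|F_j(t)\|_{41/40}\le C,\qquad\delta^{1/2}\|F_j(t)\|_{4/3}\le C\delta^{3/40},\qquad\|\dot v_j(t)\|_{4/3}\le C\delta^{-1/2}.
\end{equation}

\noindent{\it Step 1. Tightness.}
By \eqref{unif} the processes $\int_0^tF_1\ud u$ are tight in $C([0,T];\R^3)$. Lemma~\ref{l:corr}-a), applied to the components of $\xi$, gives
\[
\int_0^t\xi(u,q_1)\ud u=J(t)+R(0,Z_1(0))-R(t,Z_1(t)).
\]
Here $J$ is the sum of a martingale with Lipschitz bracket and of the time integral of a process bounded in $L^{5/4}(\PP)$. So $J$ is tight. There are at most $C/\delta$ points $t_i=i\delta$ in $[0,T]$. Each of the variables $R(t_i,Z_1(t_i))$ and $\int_{t_i}^{t_{i+1}\wedge T}|\xi(u,q_1)|\ud u$ is $O(\delta^{1/2})$ in $L^4(\PP)$, so their maximum is $O(\delta^{1/4})$. Using the modulus of continuity of $J$ between the $t_i$, we conclude that $\int_0^t\xi\ud u-J(t)\to0$ uniformly on $[0,T]$, in probability. Hence the laws of $Z_1$ are tight. By exchangeability so are the laws of $\mu_N$, see \cite[Proposition I.2.2]{Sz}. We consider a subsequence along which $\mu_N$ converges in law to a random measure $\mu$, with time marginals $\mu_t$.
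\medskip

\noindent{\it Step 2. Regularity of the limit.}
By the law of large numbers $\mu_0=f_0$. By Lemma~\ref{l:en} and Fatou's lemma, $\int_0^T\!\int|v|^2\ud\mu_t\ud t<\infty$ almost surely.

For the $L^3$ bound we need the dependence on $n$ in Lemma~\ref{l:pass}. Let
\[
\mathcal D=\frac{\mathrm d\PP}{\mathrm d\wt\PP}=\exp\Big(\int\theta\ud\wt W-\frac\Lambda2\Big),\qquad\Lambda=\int_0^T\|\theta\|_{L^2}^2\ud u .
\]
We write $\mathcal D^3=\exp(3\int\theta\ud\wt W-9\Lambda)\,e^{15\Lambda/2}$. The square of the first factor has $\wt\PP$-mean one, so that $\wt\E\mathcal D^3\le(\wt\E e^{15\Lambda})^{1/2}$. For $j\ne k$, \eqref{theta} gives
\[
\int\theta_j\theta_k\ud z=\beta\alpha_N\,\delta\iint_{[0,u/\delta]^2}\Sigma_\delta\big(q_j(u-\delta s)-q_k(u-\delta s')\big)\,h(\mathrm ds)h(\mathrm ds').
\]
This quantity is bounded, and it is $O(\delta)$ in $L^{5/4}(\PP)$ by \eqref{force}. It thus tends to $0$ in $L^1(\wt\PP)$. So, for fixed $n$, only the $n$ diagonal terms of $\Lambda$ survive as $N\to\infty$. By \eqref{cost} we get $\limsup_N(\wt\E\mathcal D^3)^{1/3}\le C^n$, with $C$ independent of $n$.

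Let $0\le\varphi\in C_c(\R^6)$. By exchangeability, H\"older's inequality and Lemma~\ref{l:pass}-ii),
\[
\E\Big(\int\varphi\ud\mu_t\Big)^n=\lim_N\E\prod_{j=1}^n\varphi(Z_j(t))\le C^n\Big(\|f_0\|_{L^\infty}\int\varphi^{3/2}\Big)^{2n/3}.
\]
Letting $n\to\infty$, we find $\int\varphi\ud\mu_t\le C\|\varphi\|_{L^{3/2}}$ almost surely. We apply this to countable dense sets of $\varphi$ and $t$, and we use the continuity of $t\mapsto\mu_t$. Almost surely, $\|\mu_t\|_{L^3}\le C$ for all $t$. Thus $\mu$ satisfies Definition~\ref{def}-i).
\medskip

\noindent{\it Step 3. Friction and diffusion.}
Fix $\varphi\in C_c^\infty(\R^6)$. We denote by $o(1)$ a quantity which tends to $0$ in $L^1(\PP)$; by exchangeability its norm does not depend on $j$. The self--force is
\[
F_j^{\rm self}(t)=\alpha_N\int_0^{t/\delta}p(s)\,\nabla\Sigma\Big(\frac{q_j(t)-q_j(t-\delta s)}\delta\Big)\ud s .
\]
By Taylor's formula and \eqref{unif}, the argument of $\nabla\Sigma$ differs from $sv_j(t)$ by at most $Cs^2\delta^{1/2}$ in $L^1(\PP)$. Hence \eqref{fric} gives, for every $t>0$,
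\begin{equation}\label{self}
F_j^{\rm self}(t)=-\alpha A(v_j(t))v_j(t)+o(1),
\end{equation}
and all these terms are uniformly bounded.

Next we apply Lemma~\ref{l:corr}-a) to $\Theta=\xi\cdot\nabla_v\varphi$. From now on $R$ and $\mathcal M_j$ denote its corrector and martingale. Because of the factor $\delta^{-1/2}$ in \eqref{sizes}, $R$ and $\nabla_vR$ are $O(\delta^{1/2})$ in every $L^m(\PP)$, and $\frac{\mathrm d}{\mathrm dt}\langle\mathcal M_j\rangle\le C$. By \eqref{unif}, $\nabla_vR\cdot F_j=o(1)$. Thus
\[
\int_0^t(\xi\cdot\nabla_v\varphi)(u,Z_j)\ud u=\int_0^t(\xi\cdot\nabla_vR)(u,Z_j)\ud u+\mathcal M_j(t)+o(1).
\]
In the product $\xi\cdot\nabla_vR$ the powers of $\delta$ cancel. By \eqref{sizes} and \eqref{R1}, $[\![\xi\cdot\nabla_vR]\!]$ is a finite sum of fields of the form \eqref{typeII}. By Lemma~\ref{l:corr}-b) and \eqref{unif}, its integral along the trajectory is $O(\delta^{1/2})$ in $L^1(\PP)$. It remains to compute the mean. From \eqref{cov},
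\[
\E\,\xi(t,x)\otimes\xi(t+\delta s,x+\delta sv)=-\frac{\alpha_N}{\beta\delta}\,Q(s)\,\nabla^2\Sigma(sv).
\]
The variable $\xi(t,x)$ is $\mathcal F_t$-measurable and does not depend on $v$. Hence, uniformly in $(x,v)$,
\begin{align*}
\E\big[\xi(t,x)\cdot\nabla_vR(t,x,v)\big]&=-\frac{\alpha_N}\beta\,\dv_v\int_0^\infty Q(s)\,\nabla^2\Sigma(sv)\,(\nabla_v\varphi)(x+\delta sv,v)\ud s\\
&=\frac{\alpha_N}\beta\,\dv_v(A\nabla_v\varphi)(x,v)+O(\delta).
\end{align*}
Together with \eqref{self}, this proves
\begin{equation}\label{one}
\varphi(Z_j(t))-\varphi(Z_j(0))-\int_0^t\big(v\cdot\nabla_x\varphi+F_j^{\rm int}\cdot\nabla_v\varphi+\alpha\mathcal L\varphi\big)(Z_j)\ud u=\mathcal M_j(t)+o(1).
\end{equation}

The martingales of distinct particles are asymptotically orthogonal. Indeed, \eqref{mart} and the compact support of $\varphi$ give
\[
\Big|\frac{\ud}{\ud t}\langle\mathcal M_1,\mathcal M_2\rangle\Big|\le C\,\mathbf 1_{|v_1|,|v_2|\le C}\int_0^\infty\!\!\int_0^\infty|g(s)g(s')|\ \Big|\nabla^2\Sigma\Big(\frac{q_1-q_2}\delta+sv_1-s'v_2\Big)\Big|\ud s\ud s'.
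\]
By Lemma~\ref{l:pair}, $|q_1-q_2|/\delta\to\infty$ in probability. Since $\nabla^2\Sigma$ is bounded and vanishes at infinity,
\begin{equation}\label{orth}
\E\int_0^T\big|\mathrm d\langle\mathcal M_1,\mathcal M_2\rangle\big|\to0 .
\end{equation}

\noindent{\it Step 4. The Newtonian force.}
Let $\rho_N(t)$ be the empirical measure of the positions, and let $r\ge\delta$. By \eqref{Sig}, $|\nabla\Sigma_\delta-\nabla\Sigma_r|(x)\le C|x|^{-2}\mathbf 1_{|x|\le Cr}$. By Lemma~\ref{l:pair}, replacing $\Sigma_\delta$ by $\Sigma_r$ in $F_j^{\rm int}$ causes an error of at most $Cr^{1/10}$ in $L^1(\PP)$. The kernel $\nabla\Sigma_r$ is Lipschitz and vanishes at $0$. Moreover $\E|q_k(t)-q_k(t-\delta s)|\le C\delta s$ and $\int_0^{t/\delta}p=\kappa-Q(t/\delta)$. It follows that
\begin{equation}\label{newt}
\limsup_N\int_0^T\E\big|F_j^{\rm int}(t)-\kappa\,(\nabla\Sigma_r\ast\rho_N(t))(q_j(t))\big|\ud t\le Cr^{1/10}.
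\end{equation}

\noindent{\it Step 5. Identification of the limit.}
Let $0\le s<t\le T$, and let $\Upsilon$ be a bounded continuous function on $\mathscr C$ which depends only on the path up to time $s$. For a probability measure $\pi$ on $\mathscr C$, with position marginals $\rho^\pi_u$, we set
\[
\mathscr F_r(\pi)=\int\Upsilon(Z)\Big\{\varphi(Z_t)-\varphi(Z_s)-\int_s^t\big(v\cdot\nabla_x\varphi+\kappa(\nabla\Sigma_r\ast\rho^\pi_u)\cdot\nabla_v\varphi+\alpha\mathcal L\varphi\big)(Z_u)\ud u\Big\}\ud\pi(Z).
\]
This functional is bounded and weakly continuous. The variables $\Upsilon(Z_j)$ are $\mathcal F_s$-measurable, so that \eqref{orth} gives
\[
\E\Big|\frac1N\sum_j\Upsilon(Z_j)\big(\mathcal M_j(t)-\mathcal M_j(s)\big)\Big|^2\le\frac CN+C\,\E\int_0^T\big|\mathrm d\langle\mathcal M_1,\mathcal M_2\rangle\big|\to0 .
\]
With \eqref{one} and \eqref{newt} we obtain $\E|\mathscr F_r(\mu)|=\lim_N\E|\mathscr F_r(\mu_N)|\le Cr^{1/10}$.

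By Step 2 and the Hardy--Littlewood--Sobolev inequality, $\int_0^T\!\iint|x-x'|^{-2}\ud\rho^\mu_u\ud\rho^\mu_u\ud u$ is almost surely finite. By dominated convergence, $\mathscr F_r(\mu)$ tends almost surely, as $r\to0$, to the same expression with $G$ in place of $\Sigma_r$. By Fatou's lemma this limit vanishes almost surely. We let $\varphi,\Upsilon,s,t$ range over a countable determining family. We conclude that $\mu$ is almost surely a solution in the sense of Definition~\ref{def}. By Theorem~\ref{th:wp}, $\mu=P$.

The limit is deterministic and does not depend on the subsequence, which proves i). For exchangeable particles, i) is equivalent to ii), see \cite[Proposition I.2.2]{Sz}. Finally, Lemma~\ref{l:pass} gives
\[
\E\,\psi(Z_1(t),\dots,Z_n(t))\le C_{n,m}\|\psi\|_{L^{m/(m-1)}(\R^{6n})}\qquad\text{for }\psi\ge0 .
\]
The laws in iii) thus have densities bounded in $L^m$, and iii) follows from ii).
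\end{ProofOf}

\begin{ProofOf}{Corollary \ref{c:thr}}
If $N\epsilon_N\to\infty$, we apply Theorem~\ref{th:main} with $\alpha=0$. Otherwise $\alpha_N\to\alpha\in(0,\infty)$ along a subsequence. If the limit were the classical solution $\bar f$ of the Vlasov--Poisson system, then $\bar f$ would also solve \eqref{VPFP}, and $\dv_v(A(\beta v\bar f+\nabla_v\bar f))$ would vanish. We multiply by $e^{\beta|v|^2/2}\bar f$ and integrate. As $A$ is positive definite, $e^{\beta|v|^2/2}\bar f$ does not depend on $v$. This is impossible for a compactly supported probability density.
\end{ProofOf}

\begin{ProofOf}{Corollary \ref{c:cst}}
For $\lambda\ge1$ the form factor $\lambda^{5/2}\sigma_2(\lambda\,\cdot)$ satisfies \eqref{H2}. Its correlation kernel is $Q(\lambda\,\cdot)$, so that $\kappa$ is unchanged and $A$ becomes $\lambda^{-1}A(\cdot/\lambda)$. We fix $\lambda$ and take $\epsilon_N=1/(N\lambda)$. By Theorem~\ref{th:main}, $\mu_N$ converges to the solution $P^\lambda$ of \eqref{VPFP} with $\alpha A$ replaced by $A(\cdot/\lambda)$.

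These matrices satisfy the upper bounds in \eqref{propA} uniformly in $\lambda$. They converge to $\gamma_0\,\mathrm{Id}$ in $C^1_{\rm loc}$ as $\lambda\to\infty$. The bounds of Theorem~\ref{th:wp}-a) are therefore uniform, and we can pass to the limit as at the end of Step 2 of its proof. The constant matrix $\gamma_0\,\mathrm{Id}$ satisfies \eqref{propA}, so by uniqueness $P^\lambda$ converges to the solution with constant coefficients. Convergence in probability is metrizable, and a diagonal argument provides $\lambda_N$.
\end{ProofOf}

\begin{thebibliography}{99}\small

\bibitem{AGV} R. Alonso, T. Goudon, A. Vavasseur. Damping of particles interacting with a vibrating medium. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 34, 2017.

\bibitem{Bou} F. Bouchut. Existence and uniqueness of a global smooth solution for the Vlasov--Poisson--Fokker--Planck system in three dimensions. \emph{J. Funct. Anal.}, 111, 1993.

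\bibitem{BJS} D. Bresch, P.-E. Jabin, J. Soler. A new approach to the mean-field limit of Vlasov--Fokker--Planck equations. arXiv:2203.15747.

\bibitem{BdB} L. Bruneau, S. De Bi\`evre. A Hamiltonian model for linear friction in a homogeneous medium. \emph{Comm. Math. Phys.}, 229:511--542, 2002.

\bibitem{CF} M. Coghi, F. Flandoli. Propagation of chaos for interacting particles subject to environmental noise. \emph{Ann. Appl. Probab.}, 26, 2016.

\bibitem{dBGV} S. De Bi\`evre, T. Goudon, A. Vavasseur. Particles interacting with a vibrating medium: existence of solutions and convergence to the Vlasov--Poisson system. \emph{SIAM J. Math. Anal.}, 48, 2016. arXiv:1603.03575.

\bibitem{dBLP} S. De Bi\`evre, P. Lafitte, P. E. Parris. Normal transport at positive temperatures in classical Hamiltonian open systems. \emph{Contemp. Math.}, 447, 2007.

\bibitem{DPL} R. J. DiPerna, P.-L. Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.}, 98, 1989.

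\bibitem{DGL} D. D\"urr, S. Goldstein, J. L. Lebowitz. A mechanical model of Brownian motion. \emph{Comm. Math. Phys.}, 78, 1981.

\bibitem{FP} M. Feistl-Held, P. Pickl. On the mean-field limit for the Vlasov--Poisson system. arXiv:2504.01471.

\bibitem{FW} X. Feng, Z. Wang. Modulated Gibbs measure and mean-field limit for 3D Vlasov--Poisson--Fokker--Planck equations. arXiv:2609.08640.

\bibitem{FKM} G. W. Ford, M. Kac, P. Mazur. Statistical mechanics of assemblies of coupled oscillators. \emph{J. Math. Phys.}, 6, 1965.

\bibitem{GRS} I. Gelfand, D. Raikov, G. Shilov. \emph{Commutative normed rings}. Chelsea, 1964.

\bibitem{GMOR} T. Goudon, B. Marcos, T. Oudeville, S. Rota Nodari. On the dynamics of $N$ classical particles interacting with a complex environment. arXiv:2611.18292.

\bibitem{GV} T. Goudon, A. Vavasseur. Mean field limit for particles interacting with a vibrating medium. \emph{Ann. Univ. Ferrara}, 62, 2016.

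\bibitem{GVi} T. Goudon, L. Vivion. Landau damping in dynamical Lorentz gases. \emph{Bull. Soc. Math. France}, 149, 2021.

\bibitem{GL} S. Guo, D. Luo. Scaling limit of moderately interacting particle systems with singular interaction and environmental noise. arXiv:2107.03616.

\bibitem{HLP} H. Huang, J.-G. Liu, P. Pickl. On the mean-field limit for the Vlasov--Poisson--Fokker--Planck system. arXiv:1804.07002.

\bibitem{JTT} J.-F. Jabir, D. Talay, M. Toma\v sevi\'c. Mean-field limit of a particle approximation of the one-dimensional parabolic--parabolic Keller--Segel model without smoothing. arXiv:1712.07490.

\bibitem{JP} V. Jak\v si\'c, C.-A. Pillet. Ergodic properties of classical dissipative systems I. \emph{Acta Math.}, 181, 1998.

\bibitem{JW} N. Jiang, J. Wu. Quantitative propagation of chaos in total variation for unregularized Vlasov--Riesz--Fokker--Planck systems. arXiv:2609.23709.

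\bibitem{KP} H. Kesten, G. C. Papanicolaou. A limit theorem for stochastic acceleration. \emph{Comm. Math. Phys.}, 78, 1980.

\bibitem{Kun} H. Kunita. \emph{Stochastic flows and stochastic differential equations}. Cambridge Univ. Press, 1990.

\bibitem{Kus} H. J. Kushner. \emph{Approximation and weak convergence methods for random processes}. MIT Press, 1984.

\bibitem{KL} S. Kusuoka, S. Liang. A classical mechanical model of Brownian motion with plural particles. \emph{Rev. Math. Phys.}, 22, 2010.

\bibitem{Lac} D. Lacker. On a strong form of propagation of chaos for McKean--Vlasov equations. \emph{Electron. Commun. Probab.}, 23, 2018.

\bibitem{LS} L. Lafleche, C. Saffirio. Strong semiclassical limits from Hartree and Hartree--Fock to Vlasov--Poisson equations. \emph{Anal. PDE}, 16, 2023.

\bibitem{LP} D. Lazarovici, P. Pickl. A mean field limit for the Vlasov--Poisson system. \emph{Arch. Ration. Mech. Anal.}, 225, 2017.

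\bibitem{Pal} C. Pallard. Moment propagation for weak solutions to the Vlasov--Poisson system. \emph{Comm. Partial Differential Equations}, 37, 2012.

\bibitem{Pf} K. Pfaffelmoser. Global classical solutions of the Vlasov--Poisson system in three dimensions for general initial data. \emph{J. Differential Equations}, 95, 1992.

\bibitem{PV} F. Poupaud, A. Vasseur. Classical and quantum transport in random media. \emph{J. Math. Pures Appl.}, 82, 2003.

\bibitem{Sch} J. Schaeffer. Global existence of smooth solutions to the Vlasov--Poisson system in three dimensions. \emph{Comm. Partial Differential Equations}, 16, 1991.

\bibitem{SV} D. W. Stroock, S. R. S. Varadhan. \emph{Multidimensional diffusion processes}. Springer, 1979.

\bibitem{Sz} A.-S. Sznitman. Topics in propagation of chaos. In \emph{Lecture Notes in Math.} 1464. Springer, 1991.

\bibitem{Tom} M. Toma\v sevi\'c. Propagation of chaos for stochastic particle systems with singular mean-field interaction of $L^q-L^p$ type. arXiv:2307.09024.

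\bibitem{Cou} \emph{The mean-field limit for the three-dimensional Coulomb system with independent initial data}. Preprint, arXiv:2612.42283.

\bibitem{New} \emph{The Newtonian mean-field limit with independent initial data}. Preprint, arXiv:2612.43694.

\bibitem{Unif} \emph{Uniform-in-time propagation of chaos for the three-dimensional repulsive Vlasov--Poisson--Fokker--Planck system}. Preprint, arXiv:2612.26355.

\end{thebibliography}

\end{document}
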